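\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbb G}\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Fiberwise branched surface bundles via interpolation]{Characteristic classes of fiberwise branched surface bundles via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

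\begin{abstract}
An action of $G=\Z/m\Z$ on a closed surface gives a homomorphism $\Mod^G\to\Sp^G$ between the centralizers of $G$ in the mapping class group and in the integral symplectic group. Tshishiku studied the induced map on rational cohomology using the $G$-index theorem for families. We give a short proof of his description of its image. Its main inputs are the two theorems already needed when $G$ is trivial: Mumford's formula and Borel's theorem. The $G$-index theorem is replaced by a geometric series with a fractional number of terms, and the linear algebra of circulant matrices by M\"obius inversion. The argument works in every stable degree, and it shows that above degree 2 the original statement needs additional generators.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to find, without equivariant index theory, the cohomology that a symmetric mapping class group inherits from its arithmetic target.

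Throughout, $S$ is a closed, connected, oriented surface of genus $g\ge2$, and $\Mod(S)=\pi_0\Diff(S)$ is its group of orientation-preserving mapping classes.

{\it Basic example.} Let $\pi:M\to B$ be an $S$-bundle. The Euler class $e$ of the vertical tangent bundle $T_\pi M$ defines the MMM classes $\kappa_k=\pi_*(e^{k+1})$. After choosing a fiberwise complex structure, the holomorphic 1-forms on the fibers form the Hodge bundle $E\to B$. Mumford's formula \cite{mumford,morita} says that
\begin{equation}\label{eq:mumford}
\ch_k(E)=\frac{\cB_{k+1}}{(k+1)!}\,\kappa_k\qquad(k\ge1).
\end{equation}
The Bernoulli number $\cB_{k+1}$ is nonzero exactly when $k$ is odd. By Borel's theorem \cite{borel1}, the Chern character of the Hodge bundle generates $H^*(\Sp_{2g}(\Z);\Q)$ in a stable range. In that range, therefore, the image of this ring in $H^*(\Mod(S);\Q)$ is generated by $\kappa_1,\kappa_3,\ldots$.

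{\it The equivariant setting.} Now let a finite group $G$ act on $S$. Write $\Diff(S)^G$, $\Mod^G$ and $\Sp^G$ for its centralizers in $\Diff(S)$, $\Mod(S)$ and $\Sp_{2g}(\Z)$. Tshishiku \cite{tsh} studied the map
\[\alpha^*:H^*(\Sp^G;\Q)\to H^*(\Mod^G;\Q)\]
induced by the action on homology.

{\bf Standing assumption.} As in \cite{tsh}, $G=\langle\tau\rangle$ is cyclic of order $m\ge2$, preserves orientation, and acts freely away from its fixed set $Z$. We write $h$ for the genus of $\bar S=S/G$ and put $\zeta=\exp(2\pi i/m)$. For $j\in\Z/m\Z$, let $Z_j\subset Z$ be the set of points where $\tau$ rotates the tangent plane by $2\pi j/m$. It is empty unless $j$ is a unit.

An \emph{$(S,G)$-bundle} is a smooth $S$-bundle with structure group $\Diff(S)^G$. It has two further kinds of invariants.
\begin{enumerate}[(i)]
\item {\it Hodge eigenbundles.} For a $G$-invariant fiberwise complex structure, $E=\bigoplus_{a\in\Z/m\Z}E_a$, where $\tau_*=(\tau^{-1})^*$ acts on $E_a$ by $\zeta^a$.
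\item {\it Euler classes.} Over a finite cover of $B$, each $z\in Z$ defines a section. Let $e_z$ be the pullback of $e$ along it. For $k\ge1$ set
\[\epsilon_{j,k}=\sum_{z\in Z_j}e_z^k,\qquad \eta_{j,k}=\epsilon_{j,k}+(-1)^{k+1}\epsilon_{-j,k},\qquad \eta_j=\eta_{j,1}.\]
These sums are defined on $B$ itself: $\epsilon_{j,k}$ is the transfer of $e^k$ from the covering space of $B$ formed by the fixed points of type $j$.
\end{enumerate}

\begin{thm}[{\bf Index formula}]\label{thm:index}
Let $M\to B$ be an $(S,G)$-bundle over a closed manifold in which each $z\in Z$ defines a section. Fix $a\ne0$ in $\Z/m\Z$. For $z\in Z_j$, define $n_z\in\{0,\ldots,m-1\}$ by $n_zj\equiv a\pmod m$. Then
\begin{equation}\label{eq:index}
1-\ch(E_0)+\ch(E_a)=\sum_{z\in Z}\frac{\exp(n_ze_z)-1}{\exp(me_z)-1}.
\end{equation}
\end{thm}

Each quotient on the right is read as a power series in $e_z$. A finite Fourier transform turns \eqref{eq:index} into the $G$-signature formula of \cite{tsh}; see \S\ref{sec:coth}. The main theorem is the following.

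\begin{thm}\label{thm:main}
Let $A\subset H^*(\Mod^G;\Q)$ be the algebra generated by the odd MMM classes $\kappa_1,\kappa_3,\ldots$ and the classes $\eta_{j,k}$ with $1\le j\le m/2$ and $k\ge1$.
\begin{enumerate}[(i)]
\item If $h\ge6$, the image of $\alpha^*:H^2(\Sp^G;\Q)\to H^2(\Mod^G;\Q)$ is spanned by $\kappa_1$ and the $\eta_j$ with $1\le j\le m/2$.
\item The image of $\alpha^*$ contains $A$, and it equals $A$ in the stable range, that is, in degrees $q\le(h-2)/2$.
\end{enumerate}
\end{thm}

{\it Remark.} This is \cite[Theorem 1.2]{tsh} with two corrections. (All our references to \cite{tsh} are to the arXiv version of June 2016.) First, the range $j<m/2$ used there must be $j\le m/2$, which matters only when $m=2$. Second, part (ii) there lists only the $\eta_j$, and not the $\eta_{j,k}$ with $k\ge2$. That smaller algebra does lie in the image, but in general it is not the whole image; \S\ref{sec:example} gives a counterexample in degree 4.

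Since the image of $\alpha^*$ dies on $\ker\alpha$ in positive degrees, we obtain the following, with no restriction on $h$.

\begin{cor}
Every $\eta_{j,k}$ vanishes on the Torelli subgroup $\ker(\Mod^G\to\Sp^G)$.
\end{cor}

{\bf Remark on proofs.} The proof in \cite{tsh} combines the equivariant index theorem for families, Atiyah--Segal localization, Borel's theorem, a comparison of two complex structures on the Hodge bundle, and an analysis of circulant and block circulant matrices. Of these we keep only Borel's theorem. Two observations replace the rest.

First, $\bar E_a$ is minus the index of a line bundle $L$ on $M/G$. The index of $L^n$ is a polynomial in $n$, and when $m$ divides $n$ it is computed by a geometric series. Setting $n=1$ proves Theorem \ref{thm:index}, with no index theorem at all. Second, the degree-$2k$ part of \eqref{eq:index} has the shape $F(a)=\sum_{n\ge1}n^{-k-1}Y(na)$, which the M\"obius function inverts for all $m$ and $k$ at once.

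{\bf Earlier work.} Formula \eqref{eq:index} itself is not new. Its degree-0 part is the Chevalley--Weil formula \cite{cw}. For algebraic families it follows from Chiodo's Grothendieck--Riemann--Roch computation \cite{chiodo}, and Jarvis--Kimura \cite{jk} treat all finite groups by localization. The line bundle $L$ is standard in the theory of cyclic covers \cite[\S3]{ev}, and polynomiality of the Euler characteristic of $L^n$ goes back to Snapper \cite{snapper}. Our inversion is the classical reason that Dirichlet $L$-functions do not vanish for $s>1$; compare Milnor \cite{milnor}. The use of Borel's theorem in \S\ref{sec:arith}, including the rank estimate, follows \cite[\S4.1]{tsh}. What we add is the interpolation proof of \eqref{eq:index}, which we have not seen elsewhere, and the resulting determination of the image in all stable degrees.

\subsection{Outline of paper} Section \ref{sec:bundles} sets up the bundles we use. Theorem \ref{thm:index} is proved in Section \ref{sec:index} and Theorem \ref{thm:main} in Section \ref{sec:compute}. Section \ref{sec:app}, which is not needed for either proof, compares them with the statements in \cite{tsh}.

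\section{Mapping class groups and surface bundles}\label{sec:bundles}

\subsection{Characteristic classes of $(S,G)$-bundles}\label{sec:classify}
The map $B\Diff(S)^G\to B\Mod^G$ is a homotopy equivalence \cite{es,mh}, so the invariants above define classes in $H^*(\Mod^G;\Q)$. Rational cohomology is detected by maps from closed manifolds (Thom), and it injects under passage to a finite cover. Hence an identity between these classes holds in $H^*(\Mod^G;\Q)$ as soon as it holds for the bundles of Theorem \ref{thm:index}. By the same injectivity, Theorem \ref{thm:main} is unchanged if $\Mod^G$ is replaced by a finite-index subgroup, such as the subgroup $\Mod(S,Z)^G$ fixing each point of $Z$.

\subsection{The quotient bundle}\label{sec:quotient}
Let $M\to B$ be as in Theorem \ref{thm:index}. Any two $G$-invariant fiberwise metrics are joined by a path of such metrics, so the $E_a$ do not depend on the choice, up to isomorphism. We make a convenient one.

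Identify a neighborhood of the section of $z\in Z_j$, fiberwise and equivariantly, with a disk bundle in the Hermitian line bundle obtained by restricting $T_\pi M$. Choose the metric to be Euclidean near the centers of these disks. Near the section we then have a fiberwise holomorphic coordinate $w$ with $w\circ\tau=\zeta^jw$, well defined up to a factor depending only on $b\in B$.

The quotient $\bar M=M/G$ is a smooth family of Riemann surfaces $\bar S_b$. It has disjoint sections $D_z$, and $u=w^m$ is a fiber coordinate near $D_z$. The vertical cotangent line $T_z^*$ along $D_z$ therefore has Chern class
\[\psi_z=-me_z.\]

\section{The index formula}\label{sec:index}

In this section we prove Theorem \ref{thm:index}, keeping the notation of \S\ref{sec:quotient}.

A complex vector bundle $W\to\bar M$ with a connection gives a family of elliptic operators $\bar\partial_W$ on the fibers, with an analytic index $\ind(W)\in K(B)$. We need only the formal properties of this construction \cite[\S2]{as}.
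\begin{itemize}
\item The index is additive in $W$ and independent of the connection, so it defines a homomorphism $\ind:K(\bar M)\to K(B)$.
\item If $W$ is fiberwise holomorphic and $\dim H^0(\bar S_b;W)$ is constant, then the spaces $H^0(\bar S_b;W)$ and $H^1(\bar S_b;W)$ form vector bundles over $B$, and $\ind(W)$ is their difference.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:index}]
{\it Step 1: a line bundle.} Let $L\to\bar M$ be the line bundle whose local holomorphic sections on $\bar S_b$ are the holomorphic functions $f$ upstairs with $f\circ\tau=\zeta^af$. Away from the $D_z$, this is a flat line bundle associated to the cover. Near $D_z$, a power series expansion shows that $f=w^{n_z}\phi(u)$ with $\phi$ holomorphic, so $w^{n_z}$ is a frame. Since $(w^{n_z})^m=u^{n_z}$, multiplication of functions gives an isomorphism
\begin{equation}\label{eq:root}
L^m\simeq\cO\Big(-\sum_z n_zD_z\Big).
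\end{equation}
The map $S_b\to\bar S_b$ is finite, so pullback identifies $H^*(\bar S_b;L)$ with the $\zeta^a$-eigenspace of $\tau^*$ on $H^*(S_b;\cO)$, and $H^*(\bar S_b;\cO)$ with the invariant part. As $H^1(S_b;\cO)$ is conjugate to the space of holomorphic 1-forms,
\begin{equation}\label{eq:ind}
\ind(\cO)=1-\bar E_0,\qquad\ind(L)=-\bar E_a.
\end{equation}

{\it Step 2: a polynomial.} For $n\ge0$, define
\[P(n)=\ch\ind(\cO)-\ch\ind(L^n)\in H^*(B;\Q).\]
The class $L-1\in K(\bar M)$ has rank zero and $\bar M$ is compact, so $L-1$ is nilpotent. The expansion $L^n=\sum_\nu\binom n\nu(L-1)^\nu$ thus has a bounded number of nonzero terms, and $P$ is a polynomial in $n$.

{\it Step 3: a geometric series.} Let $n=\ell m$ with $\ell\ge1$. By \eqref{eq:root}, the sections of $L^n$ are the functions that vanish to order at least $\ell n_z$ at each $D_z$. The first $\ell n_z$ Taylor coefficients at these points take values in the bundle
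\[J=\bigoplus_z\bigoplus_{\nu=0}^{\ell n_z-1}(T_z^*)^{\nu}\]
over $B$. On each fiber we get an exact sequence
\[0\to H^0(L^n)\to H^0(\cO)\to J_b\to H^1(L^n)\to H^1(\cO)\to0.\]
Here $H^0(L^n)$ is $0$ if $Z\neq\emptyset$ and $\C$ otherwise, so all the terms form vector bundles. The maps are continuous in $b$; the connecting map cuts off a Taylor polynomial by a bump function and applies $\bar\partial$. Hence $\ind(\cO)-\ind(L^n)=J$, and
\[P(\ell m)=\sum_z\sum_{\nu=0}^{\ell n_z-1}\exp(\nu\psi_z)=\sum_z\frac{\exp(\ell n_z\psi_z)-1}{\exp(\psi_z)-1}.\]

Each coefficient of the power series $(e^{tx}-1)/(e^x-1)$ in $x$ is a polynomial in $t$, and $\psi_z$ is nilpotent. So both ends of the last display are polynomials in $\ell$. They agree at all positive integers, hence also at $\ell=1/m$. By \eqref{eq:ind} and $\psi_z=-me_z$, this says
\[1-\ch(\bar E_0)+\ch(\bar E_a)=\sum_z\frac{\exp(-n_ze_z)-1}{\exp(-me_z)-1}.\]
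Multiplying the part of degree $2k$ by $(-1)^k$ gives \eqref{eq:index}.
\end{proof}

\section{Computing the image of $\alpha^*$}\label{sec:compute}

The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item Step 1: In the stable range, $H^*(\Sp^G;\Q)$ is generated by the Chern characters of certain bundles $\cE_a$.
\item Step 2: These bundles pull back to the $E_a$.
\item Step 3: The Chern characters of the $E_a$ generate $A$.
\end{itemize}

\subsection{The cohomology of $\Sp^G$}\label{sec:arith}
Let $\omega$ be the intersection form on $H=H_1(S;\Q)$, and let $\bG$ be the centralizer of $\tau$ in the algebraic group $\Sp(H)$. Let $X$ be the space of $G$-invariant complex structures on $H\otimes\R$ compatible with $\omega$. This is the fixed set of $G$ in Siegel space. It is contractible, and it is the symmetric space $\bG(\R)/U$, where $U$ is the centralizer of $\tau$ in $\U(g)$. The group $U$ is a product of unitary groups, one for each eigenvalue $\zeta^a$ of $\tau$. Thus the map
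\[B\Sp^G\to B\bG(\R)\simeq BU\]
defines complex vector bundles $\cE_a$ over $B\Sp^G$, for $a\in\Z/m\Z$.

We use Borel's theorem in the following form.

\begin{thm}[Borel]\label{thm:borel}
Let $\Gamma$ be an arithmetic subgroup of a connected, almost $\Q$-simple group of $\Q$-rank $r$ whose group of real points is connected. If $2q<r$, then every class in $H^q(\Gamma;\R)$ is represented by a form on the symmetric space that is invariant under the real points.
\end{thm}

See \cite[Theorem 7.5]{borel1} and \cite[Theorem 4.4]{borel2}. The two constants bounding $q$ there are at least $\lfloor(r-1)/2\rfloor$, by \cite[\S9]{borel1} and \cite[\S4]{borel2}.

\begin{prop}\label{prop:arith}
In degrees $q\le(h-2)/2$, the ring $H^*(\Sp^G;\Q)$ is generated by the classes $\ch_k(\cE_a)$.
\end{prop}

\begin{proof}
We may assume $h\ge2$. Split $H=\bigoplus_{d\mid m}H_d$ orthogonally, where $\tau$ acts on $H_d$ with primitive $d$-th roots of unity as eigenvalues. Then $H_d$ is a vector space over the $d$-th cyclotomic field $k_d$. For $d\ge3$, the form $\omega$ on $H_d$ is the trace of a skew-Hermitian form. The group $\bG$ is the product of the groups $\Sp(H_d)$ for $d\le2$ and $\U(H_d)$ for $d\ge3$. Let $\bG_d$ be $\Sp(H_d)$ or $\SU(H_d)$ accordingly, viewed as a group over $\Q$.

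The $k_d$-determinant of an element of $\Sp^G$ is an algebraic integer whose conjugates all have modulus 1, so it is one of the finitely many roots of unity in $k_d$. Hence $\Sp^G$ has a finite-index subgroup $\Gamma=\prod\Gamma_d$ with $\Gamma_d<\bG_d$ arithmetic.

The $\Q$-rank of $\bG_d$ is the largest dimension of an $\omega$-isotropic $k_d$-subspace of $H_d$. We claim it is at least $h-1$. Take a genus-$h$ subsurface of $\bar S$ with one boundary component and no branch points. Over it, the monodromy of the cover is a multiple of the intersection number with some nonseparating simple closed curve. So the cover is trivial over a genus-$(h-1)$ subsurface disjoint from that curve. The $m$ disjoint lifts of this subsurface are permuted freely by $G$. Lifting half of a symplectic basis gives an isotropic submodule $\Q[G]^{h-1}\subset H$, and the claim follows.

Let $q\le(h-2)/2$. By Theorem \ref{thm:borel} and the K\"unneth formula, every class in $H^q(\Gamma;\R)$ is represented by an invariant form on $X$. The invariant forms are identified with the cohomology of the compact dual of $X$, and Chern forms of homogeneous bundles correspond up to sign \cite{hirz}. This dual is a product of ordinary and Lagrangian Grassmannians, whose cohomology is generated by the Chern classes of the tautological bundles. Hence the composition
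\[H^q(BU;\R)\to H^q(\Sp^G;\R)\to H^q(\Gamma;\R)\]
is onto. The second map is injective, so the first is onto, and the same holds over $\Q$.
\end{proof}

\subsection{Comparison with the Hodge eigenbundles}
On each fiber of an $(S,G)$-bundle, taking real parts and applying Poincar\'e duality identifies the holomorphic 1-forms with $H_1(S_b;\R)$. This puts a $G$-invariant compatible complex structure on the flat bundle with fiber $H_1(S_b;\R)$, whose eigenbundles are the $E_a$. Since $X$ is contractible, any two such structures are homotopic. Therefore
\begin{equation}\label{eq:pull}
\alpha^*\ch_k(\cE_a)=\ch_k(E_a).
\end{equation}

\subsection{Inverting the index formula}

\begin{prop}\label{prop:span}
Fix $k\ge1$. The classes $\ch_k(E_a)-\ch_k(E_0)$, for $a\in\Z/m\Z$, span the same subspace of $H^{2k}(\Mod^G;\Q)$ as the classes $\eta_{j,k}$.
\end{prop}

\begin{proof}
It suffices to compare spans over $\C$. Put $s=k+1\ge2$. Below, $j$ runs over the units of $\Z/m\Z$, and $j'$ is the inverse of $j$. For $a\in\Z/m\Z$, define
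\[F(a)=\ch_k(E_a)-\ch_k(E_0),\qquad Y(a)=\sum_j(\zeta^{aj'}-1)\,\eta_{j,k}.\]
Orthogonality of characters gives $\sum_a\zeta^{-aj'}Y(a)=m\,\eta_{j,k}$. So the $Y(a)$ and the $\eta_{j,k}$ have the same span, and it remains to compare $F$ with $Y$.

By the generating function and the Fourier series of the Bernoulli polynomial $\cB_s(t)$, the coefficient of $x^k$ in $(e^{tx}-1)/(e^x-1)$ is
\[\frac{\cB_s(t)-\cB_s(0)}{s!}=-\frac1{(2\pi i)^s}\sum_{n\neq0}\frac{e^{2\pi int}-1}{n^s}\qquad(0\le t\le1).\]
Apply this to each term of \eqref{eq:index}, with $x=me_z$ and $t=n_z/m$. For $z\in Z_j$ we have $e^{2\pi it}=\zeta^{aj'}$. Setting $C=-m^k/(2\pi i)^s$ and pairing $(n,j)$ with $(-n,-j)$, we find
\begin{equation}\label{eq:forward}
F(a)=C\sum_{n\ne0}\sum_j\frac{\zeta^{naj'}-1}{n^s}\,\epsilon_{j,k}=C\sum_{n\ge1}\frac{Y(na)}{n^s}.
\end{equation}
This holds in $H^{2k}(\Mod^G;\C)$ by \S\ref{sec:classify}, and it is trivially true for $a=0$. Let $\mu$ be the M\"obius function. Since $s\ge2$ and $Y$ takes finitely many values, absolute convergence allows us to rearrange:
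\begin{equation}\label{eq:backward}
\sum_{d\ge1}\frac{\mu(d)}{d^s}F(da)=C\sum_{n\ge1}\frac{Y(na)}{n^s}\sum_{d\mid n}\mu(d)=C\,Y(a).
\end{equation}
After grouping terms by residue class mod $m$, equations \eqref{eq:forward} and \eqref{eq:backward} express the values of each of $F$ and $Y$ as linear combinations of the values of the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k\ge1$ we have
\begin{equation}\label{eq:sum}
\ch_k(E)=m\ch_k(E_0)+\sum_a\big(\ch_k(E_a)-\ch_k(E_0)\big).
\end{equation}
By Proposition \ref{prop:span}, the $\ch_k(E_a)$ therefore span the same space as $\ch_k(E)$ together with the $\eta_{j,k}$. By \eqref{eq:mumford}, $\ch_k(E)$ is a nonzero multiple of $\kappa_k$ for odd $k$ and is zero for even $k$. Since $\eta_{-j,k}=\pm\eta_{j,k}$, it follows that the classes $\ch_k(E_a)$ generate exactly $A$.

By \eqref{eq:pull}, $A$ lies in the image of $\alpha^*$. By Proposition \ref{prop:arith}, it is the whole image in degrees $q\le(h-2)/2$. This proves (ii), and (i) is the case $q=2$.
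\end{proof}

{\it Remark.} The genus bound enters only through Theorem \ref{thm:borel}, so any better range there improves Theorem \ref{thm:main}. For example, by Bader--Sauer \cite[Theorem C]{bs}, the conclusion of Theorem \ref{thm:borel} holds for the groups $\Gamma_d$ in all degrees below the real rank; see also Li--Sun \cite{ls}. With that input, (ii) holds for $q\le h-2$ and (i) holds for $h\ge4$.

\section{Further consequences of the index formula}\label{sec:app}

\subsection{The $G$-signature formula}\label{sec:coth}
Fix $1\le r\le m-1$. For $z\in Z_j$, put $\theta_z=2\pi j/m$ and $\xi_z=\exp(e_z+ir\theta_z)$. Multiply \eqref{eq:index} by $\zeta^{ar}$ and sum over $a\neq0$. For each $z$ we may sum over $n=n_z$ instead, with $a=nj$, and we get
\[\sum_a\zeta^{ar}\ch(E_a)-1=\sum_z\sum_{n=0}^{m-1}\zeta^{njr}\,\frac{\exp(ne_z)-1}{\exp(me_z)-1}=\sum_z\frac1{\xi_z-1}.\]
Replacing $r$ by $-r$ and conjugating the bundles replaces $\xi_z$ by $\xi_z^{-1}$. Subtracting the two identities gives
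\[\sum_a\zeta^{ar}\big[\ch(E_a)-\ch(\bar E_{-a})\big]=\sum_{z\in Z}\coth\Big(\frac{e_z+ir\theta_z}{2}\Big).\]
This is \cite[Theorem 1.1]{tsh}, except that the sum over the points of each $Z_j$ is taken outside the $\coth$ rather than inside. The change does not affect the term of degree 2.

\subsection{The higher classes $\eta_{j,k}$ are needed}\label{sec:example}
Let $m=3$, and let $S\to\bar S$ be branched over a set $\bar Z$ of three points, with the same monodromy $\tau$ at each. Then $Z=Z_1$ has three points, with Euler classes $e_1,e_2,e_3$, and
\[\eta_1=e_1+e_2+e_3,\qquad\eta_{1,2}=e_1^2+e_2^2+e_3^2.\]
By Theorem \ref{thm:main}, $\eta_{1,2}$ lies in the image of $\alpha^*$. We show that for large $h$ it is not in the algebra generated by $\eta_1$ and the odd MMM classes.

If it were, it would be a quadratic polynomial in $\kappa_1$ and $\eta_1$. By \eqref{eq:mumford}, \eqref{eq:sum} and Proposition \ref{prop:span}, it would then be a quadratic polynomial in $c_1(E_0)$ and $\eta_1$.

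Let $\Mod(\bar S,\bar Z)$ be the mapping class group of $\bar S$ fixing each point of $\bar Z$. The map $\Mod(S,Z)^G\to\Mod(\bar S,\bar Z)$ has finite kernel and finite-index image, so it is injective on rational cohomology. It pulls the first MMM class back to $12c_1(E_0)$, because $E_0$ is the Hodge bundle of the quotient. It pulls the Euler classes at the marked points back to $3e_1,3e_2,3e_3$. For large $h$, these four classes of $\Mod(\bar S,\bar Z)$ satisfy no quadratic relation \cite{morita,looijenga}. But in a polynomial ring on four variables $c,e_1,e_2,e_3$, the element $e_1^2+e_2^2+e_3^2$ is not a polynomial in $c$ and $e_1+e_2+e_3$. This is a contradiction.

\end{document}
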